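\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Lip}{\mathrm{Lip}_0}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\begin{center}
{\Large\bf Generalized Schr\"odinger Operators,\\[2mm] the Liouville comparison property and applications}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
On a parabolic manifold with density, a bounded subsolution of a gradient Schr\"odinger operator that is positive somewhere is proportional to every positive supersolution. We determine all operators $\Delta+g(X,\nabla\cdot)$ on a noncompact manifold of dimension at least two for which this remains true, whatever potential is added. They are the parabolic operators whose drift $X$ is a gradient outside a compact set. In every other case there is a potential for which the operator is stable and has an infinite dimensional space of bounded solutions. This answers, for smooth coefficients, Pinchover's question on the validity of his comparison principle for nonsymmetric operators that differ only in the zero order term.

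For bounded potentials the answer is different. Under bounded geometry, the comparison survives every bounded integrable perturbation of a bounded gradient drift. In the plane we find the exact rate of decay: it holds if $|X|=o(|x|^{-2})$, and it can fail if $|X|\le\eps|x|^{-2}$, for any $\eps>0$.
\end{abstract}

{\bf Keywords:} Schr\"odinger operators, Manifolds with density, Parabolicity, Liouville theorems, Nonsymmetric operators.

\section{Introduction}

A smooth function $\phi$ on a Riemannian manifold $(\Sigma,g)$ determines a measure $e^\phi dv$ and an operator $\Delta+g(\nabla\phi,\nabla\cdot)$ which is symmetric for that measure. Replacing $\nabla \phi$ by an arbitrary vector field $X$, the {\bf drift}, and adding a {\bf potential} $q$, one obtains the {\bf generalized Schr\"odinger operators}
$$L_X:=\Delta+g(X,\nabla\cdot),\qquad L_{X,q}:=L_X+q .$$
Up to sign, every second order elliptic operator with smooth real coefficients has this form. We call $u$ a supersolution if $L_{X,q}u\le0$ and a subsolution if $L_{X,q}u\ge 0$. The operator $L_{X,q}$ is {\bf stable} if it has a positive supersolution, and $L_X$ is {\bf parabolic} if all its positive supersolutions are constant. For $X=\nabla\phi$ the latter means that $\Sigma$ is $\phi$-parabolic.

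H. Berestycki, L. Caffarelli and L. Nirenberg \cite{BCN} proved that a bounded solution of a stable operator $\Delta+q$ on $\R^2$ cannot change sign. N. Ghoussoub and C. Gui \cite{GG} used this to prove De Giorgi's conjecture in the plane. They also showed that the statement is false on $\R^n$ for $n\geq 7$, and M. Barlow \cite{Bar} did so for $n\ge3$. The optimal integral growth conditions in Euclidean space were found by S. Villegas \cite{Vil}.

J. M. Manzano, J. P\'erez and M. M. Rodr\'iguez \cite{MPR} proved a version for parabolic manifolds. J. M. Espinar \cite[Theorem A]{Esp} extended it to a comparison between subsolutions and supersolutions of $L_{\nabla\phi,q}$ on complete $\phi$-parabolic manifolds. A general comparison principle for symmetric operators is due to Y. Pinchover \cite[Theorem 1.7]{Pin}. All these proofs use the symmetrizing measure.

Pinchover \cite[Problem 5]{Pin} asked for an extension to nonsymmetric operators, at least when they differ only in their zero order terms. There are two partial answers, and both restrict the difference of the potentials. A. Arapostathis, A. Biswas and D. Ganguly \cite{ABG} assume a sign for it near infinity, or the existence near infinity of a positive supersolution for the maximum of the two potentials. Ganguly and Pinchover \cite{GP} bound it by a Hardy weight. Recently, L. Pessoa, S. Pigola and A. Setti \cite{PPS} studied the parabolicity of $L_X$ itself by means of invariant measures.

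\section{Organization of the paper and main results}

Throughout, $\Sigma$ is connected, noncompact, without boundary and of dimension $n\ge2$. It need not be complete or orientable. Metrics, drifts, potentials and functions are smooth unless we say otherwise.

\begin{definition}\label{def}
$L_X$ has the {\bf comparison property} if the conditions
\begin{equation}\label{hyp}
q_1\ge q_2,\qquad u>0,\quad L_{X,q_1}u\le0,\qquad 0<\sup_\Sigma v<\infty,\quad L_{X,q_2}v\ge0
\end{equation}
always imply that $v/u$ is constant. (Then also $q_1=q_2$, and $u,v$ are solutions.)
\end{definition}

Thus \cite[Theorem A]{Esp} is the comparison property for bounded $v$, complete $\Sigma$ and parabolic $L_{\nabla\phi}$. The condition $\sup v>0$ is omitted there, but it is needed: take $q_1=0$, $q_2=-1$, $u=1$ and $v=\sin x_1-3$ on $\R^2$.

In Sections \ref{S3} and \ref{S4} we replace the hypothesis of that theorem by a necessary and sufficient one.

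\begin{quote}
{\bf Theorem A.} {\it For any $(\Sigma,g)$ and any vector field $X$, the following are equivalent:
\begin{enumerate}
\item[(1)] $L_X$ is parabolic and $X$ is a gradient outside some compact set.
\item[(2)] $L_X$ has the comparison property.
\item[(3)] The bounded solutions of any stable $L_{X,q}$ form a space of dimension at most one.
\item[(4)] The bounded solutions of any stable $L_{X,q}$ form a finite dimensional space.
\end{enumerate}
If they fail, some $L_{X,q}$ has a bounded positive solution and infinitely many linearly independent bounded solutions.}
\end{quote}

The implication from (1) to (2) is a small variation of the known argument. The substance of the theorem is the converse, and in particular the fact that no departure from symmetry at infinity is allowed, however small. The reason is that a thin tube can wind many times around a loop on which $X$ has nonzero circulation, and a potential can isolate this tube from the rest of $\Sigma$.

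The potentials obtained in this way may be unbounded, while the problem of \cite{BCN} concerns bounded ones. In Section \ref{S5} we show that for bounded potentials the comparison does extend to drifts which are nowhere gradients. {\bf Bounded geometry} means completeness, bounded sectional curvature and positive injectivity radius. We write $r$ for the distance to a point $o$, and $B(R)=\{r<R\}$.

\begin{quote}
{\bf Theorem B.} {\it Let $(\Sigma,g,\phi)$ be $\phi$-parabolic and of bounded geometry. Let $X$ and $\nabla\phi$ be bounded, and suppose that $Y=X-\nabla\phi$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\int_\Sigma|Y|\,dv<\infty$;
\item[(b)] $\int_{B(R)}|Y|\,dv=o(\log R)$, and $\int_\Sigma(1+r)^\mu|Y|^2e^\phi dv<\infty$ for some $\mu>0$.
\end{enumerate}
If \eqref{hyp} holds and $q_2$ is bounded, then $v/u$ is constant.}
\end{quote}

No sign, smallness or decay is required of the potential. The next result shows that Theorem B is sharp. In particular, $L^1$ cannot be replaced in (a) by $L^p$ for any $p>1$, and $o$ cannot be replaced in (b) by $O$.

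\begin{quote}
{\bf Theorem C.} {\it Let $\Sigma$ be the Euclidean plane.
\begin{enumerate}
\item[(1)] If $|X|=o(|x|^{-2})$ at infinity, $q_2$ is bounded and \eqref{hyp} holds, then $v/u$ is constant.
\item[(2)] For every $\eps>0$ there are a drift with $|X|\le\eps|x|^{-2}$ and a bounded potential $q$ such that $L_{X,q}$ has both a bounded positive solution and a bounded solution that changes sign.
\end{enumerate}}
\end{quote}

Section \ref{S6} contains the applications to the problems of Pinchover and of Berestycki, Caffarelli and Nirenberg.

\section{Generalized Schr\"odinger operators}\label{S3}

Our reference for local elliptic theory is \cite{GT}. Integrals are taken with respect to $dv$ unless indicated, and $\Lip$ is the space of compactly supported Lipschitz functions. For $w>0$ we have the identity
\begin{equation}\label{doob}
L_{X+2\nabla\log w}\Big(\frac fw\Big)=\frac{w\,L_{X,q}f-f\,L_{X,q}w}{w^2}.
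\end{equation}

\subsection{Parabolicity}

Fix an exhaustion $\Omega_1\Subset\Omega_2\Subset\cdots$ of $\Sigma$ by smooth relatively compact domains. Let $K$ be a compact smooth domain. For large $k$, let $\psi_k$ be equal to $1$ on $K$, equal to $0$ outside $\Omega_k$, and satisfy $L_X\psi_k=0$ in between. These functions increase to the {\bf equilibrium potential} $\psi_K\le1$. We recall a standard fact.

\begin{lemma}\label{eq}
$L_X$ is parabolic if and only if $\psi_K\equiv1$. In particular, changing $X$ on a compact set does not affect parabolicity.
\end{lemma}
\begin{proof}
Suppose $\psi_K(p)<1$. Take $\Phi$ smooth, positive, concave and nondecreasing on $[0,1]$, constant near $1$, with $\Phi(\psi_K(p))<\Phi(1)$. Then $\Phi(\psi_K)$ is a smooth nonconstant positive supersolution. Conversely, a positive supersolution $f$ satisfies $f\ge(\min_Kf)\psi_K$. If $\psi_K\equiv1$, then $f$ attains its minimum and is constant.
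\end{proof}

A {\bf weight} is a function $W>0$. We call it parabolic if $L_{\nabla\log W}$ is, and write $\|\cdot\|_W$ for the norm of $L^2(Wdv)$. For this operator $\psi_k$ minimizes the energy $\|\nabla\cdot\|_W^2$ with its boundary values, and its energy is its flux through $\partial K$. Hence $W$ is parabolic if and only if $\|\nabla\psi_k\|_W\to0$, that is, if and only if compact sets have zero capacity (cf. \cite{Gri}). In particular, if $W$ is parabolic, so is every weight $W'\le CW$.

\begin{proof}[Proof of (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4) in Theorem A]
Assume (1) and \eqref{hyp}, and put $\sigma=v/u$. Choose $\phi\in C^\infty(\Sigma)$ and $K$ so that $X=\nabla\phi$ outside $K$ and $t:=\max_K\sigma>0$. The weight $W=e^\phi$ is parabolic by Lemma \ref{eq}. Let $\psi_k$ be the corresponding functions.

Since $L_{X,q_2}u\le0$, \eqref{doob} gives $L_{X+2\nabla\log u}\,\sigma\ge0$ on $\{\sigma>0\}$. The function $s=(\sigma-t)_+$ vanishes on $K$, so $s\dive(u^2W\nabla\sigma)\ge0$ on $\Sigma$. We multiply by $\psi_k^2$ and integrate by parts. As $us\le\sup v$, the Cauchy--Schwarz inequality yields
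$$\int\psi_k^2u^2|\nabla s|^2W\le4\int u^2s^2|\nabla\psi_k|^2W\le 4(\sup v)^2\|\nabla\psi_k\|_W^2\longrightarrow0 .$$
So $s\equiv0$, and $\sigma$ attains its positive maximum $t$. By the strong maximum principle the closed set $\{\sigma=t\}$ is open. This proves (2).

If (2) holds and $u$ is a positive supersolution of $L_{X,q}$, then every bounded solution $v$ is a multiple of $u$, as we see by applying (2) to $v$ or $-v$. This gives (3), and (4) follows.
\end{proof}

\subsection{Construction of bounded solutions}

The next lemma is a version with drift of the Royden decomposition (cf. \cite{SN}).

\begin{lemma}\label{roy}
Let $W$ be a weight and $Y$ a vector field such that, for some constant $C_0$,
\begin{equation}\label{form}
\|\xi Y\|_W\le\tfrac12\|\nabla\xi\|_W+C_0\qquad\text{for all }\xi\in\Lip\text{ with }|\xi|\le2 .
\end{equation}
Let $|F|\le1$ and $\|\nabla F\|_W<\infty$. Then there is a solution of $L_{\nabla\log W+Y}\,h=0$ with $|h|\le1$ such that $h-F$ is a locally uniform limit of functions $\xi_k\in\Lip$ with $|\xi_k|\le2$ and $\sup_k\|\nabla\xi_k\|_W<\infty$.
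\end{lemma}
\begin{proof}
Let $h_k$ solve the equation in $\Omega_k$ and agree with $F$ outside $\Omega_k$. Then $|h_k|\le1$. Testing the equation with $W\xi_k$, where $\xi_k=h_k-F$, gives
$$\|\nabla h_k\|_W^2=\int g(\nabla h_k,\nabla F+\xi_kY)\,W .$$
Hence
$$\|\nabla\xi_k\|_W\le2\|\nabla F\|_W+\|\xi_kY\|_W\le2\|\nabla F\|_W+\tfrac12\|\nabla\xi_k\|_W+C_0.$$
By interior estimates, a subsequence of $h_k$ converges locally smoothly.
\end{proof}

Barlow's counterexample \cite{Bar} rests on making the weight small between two regions through which the diffusion can escape; see \cite{Car} for the corresponding picture on networks. We show that any nonparabolic weight provides infinitely many such regions. They are obtained by dividing the classical flow along Green lines (cf. \cite{LS,SN}).

\begin{lemma}\label{split}
Let $W$ be a nonparabolic weight and let $\|Y\|_W<\infty$. Then there is a weight $W'\le W$ such that the bounded solutions of $L_{\nabla\log W'+Y}\,h=0$ form an infinite dimensional space.
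\end{lemma}
\begin{proof}
Let $K\subset\Omega_1$ be a small closed ball, and let $\psi$ be its equilibrium potential for $L_{\nabla\log W}$. Then $\|\nabla\psi\|_W<\infty$, and $\psi<1$ on the connected set $\Sigma\setminus K$. By Hopf's lemma, $-\nabla\psi$ is nonzero and points out of $K$ along $\partial K$.

For $p\in\partial K$, let $\gamma_p$ be the maximal forward integral curve of $-\nabla\psi$ starting at $p$. It never returns to $K$. Since $\dive(W\nabla\psi)=0$, the injective map $(p,t)\mapsto\gamma_p(t)$ pulls $Wdv$ back to $d\nu\,dt$, where $\nu$ is $W|\nabla\psi|$ times the area measure of $\partial K$. Therefore, for $\nu$-almost every $p$, the curve $\gamma_p$ spends a finite time in each $\Omega_k$. Being maximal and of locally bounded speed, such a curve has a last time $t_k(p)$ in $\overline\Omega_k$.

The measure $\nu$ has no atoms, because $n\ge2$. By Lusin's theorem there are pairwise disjoint compact sets $E_1,E_2,\ldots\subset\partial K$ of positive measure, on each of which all the $t_k$ are defined and continuous. Put
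$$S_j=\{\gamma_p(t):p\in E_j,\ t\ge t_j(p)\},\qquad S=\bigcup_jS_j .$$
For $k\ge j$, the set $S_j\cap\overline\Omega_k$ is the intersection of $\overline\Omega_k$ with the image of the compact set $\{p\in E_j,\ t_j(p)\le t\le t_k(p)\}$. So $S_j$ is closed. The $S_j$ are pairwise disjoint, and they form a locally finite family because $S_j\cap\Omega_j=\emptyset$.

Choose $F_j:\Sigma\to[0,1]$ equal to $1$ on $S_j$ and to $0$ on $(S\setminus S_j)\cup\overline\Omega_{j-1}$, where $\Omega_0=\emptyset$. The locally finite sum $\Xi=\sum_j|\nabla F_j|^2$ vanishes on $S$. Take an integrable function $\rho>0$ and set
$$W'=\frac{W}{1+\Xi W/\rho}.$$
Then $W'\le W$, $W'=W$ on $S$, and $\Xi W'\le\rho$. Lemma \ref{roy} applies to $W'$ and each $F_i$, with $C_0=2\|Y\|_W$, and gives bounded solutions $h_i$.

For $k\ge j$, let $\ell_{j,k}(f)=\int_{E_j}f(\gamma_p(t_k(p)))\,d\nu(p)$. If $\xi\in\Lip$, integration along the curves gives
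$$|\ell_{j,k}(\xi)|\le\int_{S_j\setminus\Omega_k}|\nabla\xi|\,|\nabla\psi|\,W\le\|\nabla\xi\|_{W'}\Big(\int_{\Sigma\setminus\Omega_k}|\nabla\psi|^2W\Big)^{1/2}.$$
Applying this to the approximations of $h_i-F_i$, we find that $\ell_{j,k}(h_i-F_i)\to0$ as $k\to\infty$. Thus $\ell_{j,k}(h_i)\to\delta_{ij}\,\nu(E_j)$, and the $h_i$ are linearly independent.
\end{proof}

\section{Drifts that are not gradients at infinity}\label{S4}

In this section $\alpha=g(X,\cdot)$, and the {\bf period} of a loop is the integral of $\alpha$ along it. The key step is the following.

\begin{quote}
{\bf Main Lemma.} {\it Suppose that $X$ is not a gradient outside any compact set. Then there are a function $\phi$ and a nonparabolic weight $W$ such that
\begin{equation}\label{ML}
\sup_\Sigma We^{-\phi}<\infty\qquad\text{and}\qquad\int_\Sigma|X-\nabla\phi|^2\,W<\infty .
\end{equation}}
\end{quote}

An integral of this kind, taken with respect to an invariant measure, is used in \cite{PPS} for the opposite purpose of proving parabolicity. We first find the loops around which the tube will wind.

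\begin{lemma}\label{top}
Under the hypothesis of the Main Lemma, there are a properly embedded ray $\gamma$ and a locally finite sequence of disjoint embedded circles $c_k$ with the following properties. Each $c_k$ has trivial normal bundle and nonzero period, and it meets $\gamma$ at exactly one point, where their tangents are linearly independent.
\end{lemma}
\begin{proof}
Each $\Sigma\setminus\overline\Omega_k$ has finitely many components, and $\alpha$ fails to be exact on one of them. By K\"onig's lemma we can choose such components so that $U_1\supset U_2\supset\cdots$. Start at a point of $\partial U_1$ and follow an embedded arc in $U_1$ until it first meets $\partial U_2$. Then follow an arc in $U_2$ until it first meets $\partial U_3$, and so on. After smoothing, this gives a properly embedded ray $\gamma$ which meets each $\partial U_k$ once, transversally. It suffices to find a suitable circle in each $U=U_k$, $k\geq 2$, and pass to a subsequence.

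If $n\ge3$, take a loop in $U$ through a point of $\gamma$ with nonzero period. Traverse it twice, so that it preserves orientation, and put it in general position while keeping one intersection with $\gamma$.

Let $n=2$. Consider the circles $c_0\subset U$ that are close and parallel to the component of $\partial U$ crossed by $\gamma$. They are two-sided and cross $\gamma$ once, so we may assume that they all have period zero. The set $U'=U\setminus\gamma$ is connected, since $c_0$ joins the two sides of $\gamma$.

Suppose that $\alpha$ were exact on $U'$. Then it would be closed on $U$, and its primitive would have a constant jump across $\gamma$, equal up to sign to the period of $c_0$. So $\alpha$ would be exact on $U$, which is false. Hence $U'$ contains a loop of nonzero period. Putting it in general position and splitting it at its double points, we find an embedded circle $c\subset U'$ of nonzero period. If $c$ is one-sided, we replace it by the boundary of a thin M\"obius band around it.

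Now choose $c_0$ disjoint from $c$, and form the connected sum of $c_0$ and $c$ along a thin band in $U'$. The resulting circle is two-sided and crosses $\gamma$ once. Its period tends to $\pm\int_c\alpha\neq0$ as the band narrows.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
{\bf Step 1: coordinates.} Let $(x,\theta,z)\in[0,\infty)\times(\R/2\pi\Z)\times\R^{n-2}$. Each $c_k$ has tubular coordinates in which $c_k=\{x=k,\ z=0\}$ and $\gamma$ is the $x$-axis. After reversing $\theta$ where necessary, the frames $(\partial_\theta,\partial_z)$ extend to a transverse frame along all of $\gamma$. We can therefore glue these neighbourhoods to a tubular neighbourhood of $\gamma$. This gives numbers $r_k\in(0,\frac14)$, a function $\delta:[0,\infty)\to(0,1)$, and coordinates near a closed subset of $\Sigma$ which identify it with
$$N=\{|z|\le\delta(x),\ |\theta|\le\delta(x)\}\cup\bigcup_{k\ge1}\{|z|\le\delta(x),\ |x-k|\le r_k\}.$$
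For $|x-k|\le r_k$, write
$$\alpha(\partial_\theta)(x,\theta,0)=m(x)+\partial_\theta b(x,\theta),$$
with $b$ periodic in $\theta$. Since $m(k)\neq0$, we can decrease $r_k$ so that $\sigma_km\ge m_k$ there, for a sign $\sigma_k$ and a constant $m_k>0$. Fix cut-off functions $0\le\zeta_k\le1$, supported in $(k-r_k,k+r_k)$ and equal to $1$ near $k$. We may assume $|\delta'|\le1$. In Step 3 we shall decrease $\delta$, keeping this bound.

\medskip
{\bf Step 2: the spiral.} Let $I_k=[k-\frac12,k+\frac12]$. For parameters $\eta_k\in(0,1]$, put
$$\Lambda(x)=1+\sum_{k\ge1}\frac{\zeta_k(x)}{(x-k)^2+\eta_k^2}.$$
Define $\Theta$ by $\Theta=0$ on $[0,\frac12]$ and $\Theta'=\sigma_k(\Lambda-1)$ on $I_k$. We only use values of $\eta_k$ for which $\int_{I_k}(\Lambda-1)\,dx\in2\pi\Z$. This integral is continuous in $\eta_k$ and tends to infinity as $\eta_k\to0$, so there are arbitrarily small such values. The curve $\Gamma(x)=(x,\Theta(x),0)$ then lies in $N$. Set $\phi_0(x)=\int_0^x\alpha(\Gamma')$.

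The constants $\lambda_k$, $C_k$, $C_k'$ below do not depend on any of the $\eta_j$. For $|x-k|\le r_k$ we have
$$\alpha(\Gamma')=\alpha(\partial_x)+\Theta'm+\frac{d}{dx}\big[b(x,\Theta(x))\big]-\partial_xb .$$
Consequently
\begin{equation}\label{gain}
\phi_0(x)\ge\phi_0(k-\tfrac12)+m_k\int_{k-1/2}^x\Lambda-C_k,\qquad x\in I_k .
\end{equation}
On $I_k$,
$$\Lambda^{-1/2}=\frac{\sqrt{(x-k)^2+\eta_k^2}}{\sqrt{(x-k)^2+\eta_k^2+\zeta_k}},$$
and the denominator is bounded below independently of $\eta_k$. So $|(\Lambda^{-1/2})'|\le\lambda_k$ on $I_k$. Equivalently $|(\Lambda^{1/2})'|\le\lambda_k\Lambda$, which gives
\begin{equation}\label{cost}
\Lambda(x)^{1/2}\le1+\lambda_k\int_{k-1/2}^x\Lambda,\qquad x\in I_k .
\end{equation}

\medskip
{\bf Step 3: the tube.} Put $\eps=\delta\Lambda^{-2}$ and
$$T=\{\Gamma(x)+(0,y):\ x\ge0,\ y\in\R^{n-1},\ |y|\le\eps(x)\}\subset N .$$
We use $(x,y)$ as coordinates on $T$. The change from $(x,\theta,z)$ has Jacobian one. In this step $A=A(x)$ denotes positive locally bounded functions, which may change from line to line. They depend only on the choices of Step 1, and neither on the $\eta_k$ nor on a further decrease of $\delta$. On $T$ we have
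$$A^{-1}dx\,dy\le dv\le A\,dx\,dy,\qquad|dx|\le A,\qquad|dy_i|\le A\Lambda,\qquad|\eps'|\le A .$$

Define $\phi(x,y)=\phi_0(x)+\alpha_{\Gamma(x)}(0,y)$ on $T$, and extend it smoothly to $\Sigma$. The form $\alpha-d\phi$ vanishes at $y=0$. On $T$, its $dx$ coefficient is at most $A\Lambda\eps$ in absolute value, and its $dy_i$ coefficients are at most $A\eps$. Hence $|X-\nabla\phi|\le A\Lambda\eps$. Since $\Lambda^2\eps=\delta$, we get
\begin{equation}\label{err}
|\phi-\phi_0|\le A\delta\ \text{ on }T,\qquad\int_T|X-\nabla\phi|^2\eps^{-n}\,dv\le\int_0^\infty A\delta\,dx .
\end{equation}

Let $T'=\{x\ge\frac14,\ |y|\le\eps/2\}$, and let $\xi\in\Lip$ be equal to $1$ on the compact set $T'\cap\{x=\frac14\}$. The curves $y=\eps(x)a$, $|a|\le\frac12$, have speed at most $A\Lambda$ and leave every compact set. We integrate $\nabla\xi$ along them, average in $a$, and use $dv\ge A^{-1}\eps^{n-1}dx\,da$. This gives
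\begin{equation}\label{cap}
1\le\Big(\iint A\Lambda|\nabla\xi|\,dx\,da\Big)^2\le\int_{T'}|\nabla\xi|^2\eps^{-n}\,dv\cdot\int_0^\infty A\delta\,dx .
\end{equation}
We now fix $\delta$ so small that $A\delta\le e^{-x}$ in \eqref{err} and \eqref{cap}.

\medskip
{\bf Step 4: the number of turns.} By \eqref{gain} and \eqref{cost}, on $I_k$ we have
\begin{align*}
\phi_0+n\log\eps&\ge\phi_0(k-\tfrac12)+\frac{m_k}{\lambda_k}(\Lambda^{1/2}-1)-2n\log\Lambda+n\log\delta-C_k\\
&\ge\phi_0(k-\tfrac12)-C_k' .
\end{align*}
Also by \eqref{gain}, $\phi_0(k+\frac12)\to\infty$ as $\eta_k\to0$ with $\eta_1,\dots,\eta_{k-1}$ fixed. Choose the $\eta_k$ successively so that $\phi_0(k+\frac12)\ge C'_{k+1}$. Then $\eps^{-n}\le e^{\phi_0}$ for $x\ge\frac32$. By \eqref{err}, $\eps^{-n}e^{-\phi}$ is bounded on $T$.

Finally, let $0\le\chi\le1$ be supported in $T$ and equal to $1$ on $T'$. Let $W_0\le e^\phi$ be any weight with $\|X-\nabla\phi\|_{W_0}<\infty$. The weight $W=W_0+\chi\eps^{-n}$ satisfies \eqref{ML}. It is nonparabolic because, by \eqref{cap}, a compact set has positive capacity.
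\end{proof}

\begin{proof}[End of the proof of Theorem A]
Suppose that (1) fails. We claim that there are a function $\phi$ and a nonparabolic weight $W$ satisfying \eqref{ML}. If $X$ is not a gradient outside any compact set, this is the Main Lemma. Otherwise $X=\nabla\phi$ outside a compact set and $L_X$ is not parabolic, so $W=e^\phi$ works by Lemma \ref{eq}.

Apply Lemma \ref{split} with $Y=X-\nabla\phi$, and put
$$w=(W'e^{-\phi})^{1/2},\qquad q=-\frac{L_Xw}{w}.$$
Then $w$ is a bounded positive solution of $L_{X,q}$, and $X+2\nabla\log w=\nabla\log W'+Y$. By \eqref{doob}, $wh$ is a bounded solution of $L_{X,q}$ for each of the solutions $h$ of Lemma \ref{split}. So (4) fails, and the last assertion of the theorem holds.
\end{proof}

\section{Bounded potentials}\label{S5}

\subsection{Perturbations of the drift}

In this subsection $\Sigma$ has bounded geometry. After multiplying $g$ by a constant, every ball of radius $10$ lies within the injectivity radius and carries harmonic coordinates in which $g$ is uniformly $C^1$-close to the Euclidean metric. The local estimates of \cite[Chapter 8]{GT} then hold with uniform constants.

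We shall prove that parabolicity is preserved by integrable changes of the drift. The model for this statement is O'Cinneide's perturbation bound for finite Markov chains, which does not depend on mixing times \cite{OC} (see also \cite{TVW}). In our setting it comes from the following estimate, whose constant does not depend on the domain.

\begin{lemma}\label{flux}
Let $D$ be a smooth relatively compact open set, $x_0\in D$, and $Z$ a Lipschitz vector field on $\overline D$. Let $G=G(x_0,\cdot)$ be the Dirichlet Green function of $-L_Z$ on $D$. Suppose that $0\le h\in C^2(\overline D)$ and $L_Zh=-f\le0$. Then
\begin{equation}\label{level}
\int_{\{a<h<b\}}G\,|\nabla h|^2\le(b-a)\,h(x_0)\qquad\text{for }0\le a<b .
\end{equation}
Moreover, if $B(y,2)\subset D\setminus\{x_0\}$, then
\begin{equation}\label{point}
G(y)\,|\nabla h(y)|\le C\Big(h(x_0)+G(y)\sup_{B(y,1)}f\Big),
\end{equation}
where $C$ depends only on $\Sigma$ and an upper bound for $|Z|$.
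\end{lemma}
\begin{proof}
Let $\beta\in C_0^\infty(a,b)$ with $0\le\beta\le1$. Define $\Phi$ by $\Phi(0)=0$ and $\Phi'(s)=\int_s^\infty\beta$. Then $\Phi(h)\ge0$ and $-L_Z\Phi(h)\ge\beta(h)|\nabla h|^2$. Green's representation formula gives
$$\int G\beta(h)|\nabla h|^2\le\Phi(h(x_0))\le(b-a)h(x_0).$$
Letting $\beta$ increase to $1$ on $(a,b)$ proves \eqref{level}.

For \eqref{point} we may assume $G(y)>0$ and $\nabla h(y)\ne0$. Put $A=h(x_0)/G(y)+\sup_{B(y,1)}f$. Away from $x_0$ we have $\dive(\nabla G-GZ)=0$, so $G$ satisfies Harnack's inequality \cite[Theorem 8.20]{GT}. Hence \eqref{level} yields
$$\int_B|\nabla h|^2\le CA\osc_Bh\qquad\text{for every ball }B\subset B(y,1).$$
Let $z$ maximize $(1-d(y,z))^{n-1}|\nabla h(z)|$ in $B(y,1)$. Put $\rho=\frac12(1-d(y,z))$ and $m=|\nabla h(z)|$. On $B=B(z,\rho)$ we have $|\nabla h|\le2^{n-1}m$, and so $\osc_Bh\le C\rho m$. Poincar\'e's inequality and the interior estimates \cite[Theorems 8.17 and 8.32]{GT}, applied to $h$ minus its mean on $B$, give
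$$m^2\le C\Big(\rho^{-n}\int_B|\nabla h|^2+\rho^2A^2\Big)\le C\big(A\rho^{1-n}m+A^2\big).$$
Therefore $|\nabla h(y)|\le(2\rho)^{n-1}m\le CA$.
\end{proof}

\begin{proposition}\label{pert}
Let $Z$ and $Y$ be bounded vector fields, and let $L_Z$ be parabolic. Then $L_{Z+Y}$ is parabolic in each of the following cases:
\begin{enumerate}
\item[(a)] $\int_\Sigma|Y|<\infty$;
\item[(b)] $Z=\nabla\log W$, $\int_{B(R)}|Y|=o(\log R)$, and $\int_\Sigma(1+r)^\mu|Y|^2W<\infty$ for some $\mu>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $K=\overline{B(1)}$, and fix $x_0$ with $r(x_0)=3$. By Lemma \ref{eq} we may assume that $Y=0$ on $B(10)$. For large $R$, let $d_R$ be the distance to $\{r\ge R\}$. Choose a smooth open set $\Omega$ with $\{d_R\ge2\}\subset\Omega\subset\{d_R>1\}$, and put $D=\Omega\setminus K$.

Take $0\le\eta\le1$ with $\eta=0$ on $\{d_R\le5\}$ and $\eta=1$ on $\{d_R\ge6\}$. Take a nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. We introduce the perturbation gradually:
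$$Z_t=Z+\chi(r/t)\,\eta Y,\qquad1\le t\le R .$$
Thus $Z_1=Z$ and $Z_R=Z+\eta Y$. The derivative $\dot Z_t$ is supported in $S=\{r\ge10,\ d_R\ge5\}$, and
\begin{equation}\label{dot}
|\dot Z_t|\le Ct^{-1}|Y|\,1_{\{r\ge t\}},\qquad\int_1^t|\dot Z_s|\,ds\le|Y|\,1_{B(2t)} .
\end{equation}
Here and below the constants do not depend on $R$ or $t$.

Let $G_t$ be the Green function of Lemma \ref{flux} for $Z_t$. If $L_{Z_t}h_t=-f$ in $D$, where $f$ and the boundary values do not depend on $t$, then
\begin{equation}\label{var}
\frac{d}{dt}h_t(x_0)=\int_DG_t\;g(\dot Z_t,\nabla h_t).
\end{equation}
Take first $f=0$, with boundary values $0$ on $\partial K$ and $1$ on $\partial\Omega$, and write $H(t)=h_t(x_0)>0$. By \eqref{point} and \eqref{var}, $|H'|\le CH\int|\dot Z_t|$. So \eqref{dot} gives
\begin{equation}\label{gron}
H(t)\le H(1)\exp\Big(C\int_{B(2t)}|Y|\Big).
\end{equation}
Since $L_Z$ is parabolic and $\Omega\supset B(R-2)$, we have $H(1)\to0$ as $R\to\infty$. We claim that also
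\begin{equation}\label{claim}
H(R)\to0\qquad\text{as }R\to\infty .
\end{equation}
In case (a) this follows from \eqref{gron}.

In case (b) we first bound $G_t$ on $S$. Given $y\in S$, let $0\le f\le1$ be supported in $B(y,1)$ and equal to $1$ on $B(y,\frac12)$. Solve $L_{Z_t}\tilde h_t=-f$ with zero boundary values. By Harnack's inequality, $\tilde h_t(x_0)=\int G_tf$ is comparable to the value of $G_t$ at any point of $B(y,2)$. So \eqref{point} gives $G_t|\nabla\tilde h_t|\le C\tilde h_t(x_0)$ on $S$, and the proof of \eqref{gron} yields
$$G_t(y)\le CG_1(y)\exp\Big(C\int_{B(2t)}|Y|\Big)\le Ct^{\mu/2}G_1(y).$$
The function $G_1/W$ is the symmetric Green function of the weight $W$ on $D$. By the maximum principle it is bounded on $S$ by its maximum on $\partial B(x_0,1)$. This maximum is bounded independently of $R$, by comparison with the minimal Dirichlet Green function of $\Sigma\setminus K$. Hence $G_t\le Ct^{\mu/2}W$ on $S$.

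We now apply the Cauchy--Schwarz inequality in \eqref{var}. Using \eqref{level} with $(a,b)=(0,1)$, and then \eqref{dot}, we get
$$H'(t)^2\le H(t)\int G_t|\dot Z_t|^2\le CH(t)\,t^{\mu/2-2}\int_{\{r\ge t\}}|Y|^2W\le CH(t)\,t^{-2-\mu/2}.$$
So $H(R)^{1/2}\le H(t_0)^{1/2}+Ct_0^{-\mu/4}$ for $1\le t_0\le R$. For fixed $t_0$, \eqref{gron} shows that $H(t_0)\to0$ as $R\to\infty$. Letting then $t_0\to\infty$ proves \eqref{claim}.

To finish, extend $h_R$ by $1$ outside $\Omega$. It is a nonnegative weak supersolution of $L_{Z_R}$ on $\Sigma\setminus K$, and it equals $1$ on every unit ball centred in $\{r\ge R\}$. The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied a bounded number of times, gives $h_R\ge c>0$ on $\{d_R\le6\}$. On the relatively compact set $\{d_R>6\}\setminus K$ we have $Z_R=Z+Y$. If $\psi_K$ is the equilibrium potential for $L_{Z+Y}$, the maximum principle gives $c(1-\psi_K)\le h_R$ there. By \eqref{claim}, $\psi_K(x_0)=1$. Since $\Sigma\setminus K$ is connected, $\psi_K\equiv1$.
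\end{proof}

\begin{proof}[Proof of Theorem B]
Put $q=q_2$, so that $L_{X,q}u\le0$, and normalize $\sup v=1$. We first replace $v$ by a positive subsolution with bounded logarithmic gradient.

Take a smooth $\beta\ge0$ with $\beta=0$ on $(-\infty,1]$ and $\beta(2)\ge2\sup|q|$. For the equation
$$L_{X,q}w=\beta(w),$$
the functions $v$ and $0$ are subsolutions and the constant $2$ is a supersolution. Monotone iteration on each $\Omega_k$, followed by a passage to the limit, gives a solution on $\Sigma$ with $v_+\le w\le2$. It solves a linear equation with bounded drift and bounded potential $q-\beta(w)/w$. By Harnack's inequality and the interior gradient estimate, $w>0$ and $\nabla\log w$ is bounded.

The weight $W=w^2e^\phi\le4e^\phi$ is parabolic, and $Z=\nabla\log W$ is bounded. By Proposition \ref{pert}, the operator $L:=L_{Z+Y}=L_{X+2\nabla\log w}$ is parabolic. Now \eqref{doob} gives
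$$w^2L(u/w)=w\,L_{X,q}u-u\,\beta(w)\le0 .$$
So $u/w$ is constant and $L_{X,q}w=\beta(w)=0$. By \eqref{doob} again, $2-v/w$ is a positive supersolution of $L$. It is therefore constant, and so is $v/u$.
\end{proof}

\subsection{The critical decay in the plane}

Part (1) of Theorem C is Theorem B(b) with $\phi=0$ and $\mu=1$. For part (2) we need a path which visits a positive proportion of the lattice, and whose distant portions stay apart. We use Hilbert's curve with gaps, in the manner of Osgood's arcs of positive area \cite{Osg}.

\begin{lemma}\label{hil}
There are points $p_i\in\Z^2$, $i\in\Z$, with $p_{-i}=-p_i$ and $p_i\in[0,\infty)^2$ for $i\ge0$, such that
$$|p_{i+1}-p_i|=1,\qquad|p_i|^2\le C|i|,\qquad|i-j|\le C|p_i-p_j|^4 .$$
\end{lemma}
\begin{proof}
Let $b_k=\lceil2^{k/2}\rceil$, $a_0=1$ and $a_{k+1}=2a_k+b_k$. We define lattice paths $\mathcal H_k\subset[0,a_k]^2$ from $(0,0)$ to $(a_k,0)$. The path $\mathcal H_0$ is a single edge. Writing $a=a_k$ and $b=b_k$, the path $\mathcal H_{k+1}$ passes in turn through
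$$(0,0),\ (0,a),\ (0,a+b),\ (a,a+b),\ (a+b,a+b),\ (2a+b,a+b),\ (2a+b,a),\ (2a+b,0).$$
Its four odd-numbered pieces are congruent copies of $\mathcal H_k$, placed in the four corner squares of side $a$. Its three even-numbered pieces are segments of length $b$.

Then $a_k$ is comparable to $2^k$, and the length of $\mathcal H_k$ is comparable to $4^k$. Since $\mathcal H_{k+2}$ begins with $\mathcal H_k$, the union of the $\mathcal H_{2k}$ is an infinite path $p_0,p_1,\dots$, and $|p_i|^2\le Ci$.

For $j\le k$, the part of $\mathcal H_k$ in the corner square of side $a_j$ at either endpoint is a copy of $\mathcal H_j$. Therefore
\begin{equation}\label{end}
\text{a vertex at distance $d$ from an endpoint of $\mathcal H_k$ is within $Cd^2$ steps of it.}
\end{equation}
Take two nonconsecutive vertices at distance $d$, and a smallest copy of some $\mathcal H_{k+1}$ containing both. If $d\ge b_k$, they are at most $C4^k\le Cd^4$ steps apart. Suppose $d<b_k$. Nonconsecutive pieces of $\mathcal H_{k+1}$ are at distance at least $b_k$, so the two vertices lie on one segment, or on a segment and an adjacent copy of $\mathcal H_k$. In the second case the segment prolongs a side of the square, so both vertices are within distance $d$ of the junction. By \eqref{end}, in both cases they are at most $Cd^2$ steps apart.

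Finally, set $p_{-i}=-p_i$. For $i,j\ge0$ we have $|p_i-p_{-j}|\ge\max(|p_i|,|p_j|)$, and \eqref{end} covers these pairs too.
\end{proof}

\begin{proof}[Proof of Theorem C(2)]
Write $\jb x=(1+|x|^2)^{1/2}$, and set
$$\rho_i=\jb{x-p_i},\quad\omega_i=e^{-\rho_i},\quad s_i=1+|i|,\qquad V=\sum_i\omega_i,\quad W=\sum_is_i^2\omega_i,\quad\phi=\log\frac WV .$$
The $p_i$ are distinct lattice points and $|i|\le C|p_i|^4$. So the series converge locally smoothly, $V$ is bounded, and $|\nabla V|+|\Delta V|\le CV$.

\medskip
{\bf Step 1: the drift.} We claim that, for every $i$ and at every point,
\begin{equation}\label{grad}
|\nabla\phi|\le C\rho_i^8/s_i .
\end{equation}
Let $\pi_j=\omega_j/V$ and $\kappa=\sum_j\pi_j|s_j^2/s_i^2-1|$. Then $\sum_j\pi_j=1$, $e^\phi=\sum_j\pi_js_j^2$ and $|e^\phi/s_i^2-1|\le\kappa$. Since $|\nabla\omega_j|\le\omega_j$,
$$|\nabla\phi|\le\sum_j\pi_j\,|s_j^2e^{-\phi}-1| .$$
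This sum is always at most $2$, and it is at most $2\kappa/(1-\kappa)$ if $\kappa<1$. So $|\nabla\phi|\le4\kappa$. By Lemma \ref{hil},
$$|s_j^2/s_i^2-1|\le3|i-j|^2/s_i\le C(\rho_i^8+\rho_j^8)/s_i.$$
If $\rho_j\ge2\rho_i$, then $\pi_j\le\omega_j/\omega_i\le e^{-\rho_j/2}$. Hence $\sum_j\pi_j\rho_j^8\le C\rho_i^8$, and \eqref{grad} follows.

For a large constant $M$, put
$$\tau=\frac{\jb x^2|\nabla\phi|}{M},\qquad X=\frac{\nabla\phi}{1+\tau^2},\qquad Y=X-\nabla\phi .$$
Then $X$ is smooth, $|X|\le M\jb x^{-2}$ and $|Y|\le\tau|\nabla\phi|$. Lemma \ref{hil} gives $\jb x^2\le Cs_i\rho_i^2$. So, with constants independent of $M$ from now on,
\begin{equation}\label{Y}
|Y|\le\frac{C\rho_i^{18}}{Ms_i}\qquad\text{for every }i .
\end{equation}

\medskip
{\bf Step 2: verification of \eqref{form}.} Write $[f]_i$ for the mean of $f$ with respect to $\omega_i\,dx$. Let $\xi\in\Lip$ with $|\xi|\le2$, and put
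$$E_i=\int|\nabla\xi|^2\omega_i,\qquad E=\sum_is_i^2E_i=\|\nabla\xi\|_W^2.$$
Every log-concave probability density satisfies a Poincar\'e inequality \cite{Bob}. Thus $\int(\xi-[\xi]_i)^2\omega_i\le CE_i$. Since $\omega_{i\pm1}\le e\,\omega_i$, we also get $([\xi]_{i\pm1}-[\xi]_i)^2\le CE_i$.

Moreover $[\xi]_i\to0$ as $|i|\to\infty$. The discrete Hardy inequality
$$\sum_{i\ge0}\Big(\sum_{j\ge i}t_j\Big)^2\le4\sum_{j\geq 0}(1+j)^2t_j^2\qquad(t_j\ge 0),$$
applied on each half of $\Z$, therefore gives
\begin{equation}\label{hardy}
\sum_i[\xi]_i^2\le CE .
\end{equation}
Next, $|\xi-[\xi]_i|\le4$, so the Cauchy--Schwarz and Poincar\'e inequalities give
$$\int(\xi-[\xi]_i)^2\rho_i^{36}\omega_i\le CE_i^{1/2}.$$
Combining this with \eqref{Y}, \eqref{hardy} and $\sum_is_i^{-2}<\infty$, we obtain
$$\|\xi Y\|_W^2\le\frac{C}{M^2}\sum_i\int\xi^2\rho_i^{36}\omega_i\le\frac C{M^2}\sum_i\big([\xi]_i^2+E_i^{1/2}\big)\le\frac C{M^2}\big(E+E^{1/2}\big).$$
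We fix $M$ so large that this implies \eqref{form}.

\medskip
{\bf Step 3: the solutions.} Let $F=\tanh(x_1+x_2)$. We have $|\nabla F|^2\le Ce^{-|x_1+x_2|/2}$ and $|x_1+x_2|\ge|p_i|-\sqrt2\rho_i$. So $\int|\nabla F|^2\omega_i\le Ce^{-|p_i|/2}$, and $\|\nabla F\|_W<\infty$. Also $[F]_i\to\pm1$ as $i\to\pm\infty$.

Let $h$ be the solution given by Lemma \ref{roy}. By \eqref{hardy}, dominated convergence and Fatou's lemma, $\sum_i[h-F]_i^2<\infty$. Hence $[h]_i\to\pm1$ as $i\to\pm\infty$, and $h$ changes sign.

Put $w=V^{1/2}$ and $q=-L_Xw/w$. Both are bounded, and $X+2\nabla\log w=\nabla\log W+Y$. By \eqref{doob}, $w$ and $wh$ are bounded solutions of $L_{X,q}$. The first is positive and the second changes sign. Finally, the substitution $x\mapsto\lambda x$ replaces $X$ and $q$ by $\lambda X(\lambda x)$ and $\lambda^2q(\lambda x)$. For $\lambda=M/\eps$, the new drift is at most $\eps|x|^{-2}$.
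\end{proof}

\begin{remark}
The operator $L_X$ in this example is parabolic, because $\log\log|x|$ is a supersolution near infinity and tends to infinity. So the failure is caused only by the lack of symmetry.
\end{remark}

\section{Applications}\label{S6}

\subsection{Pinchover's problem}

An operator $P=-L_{X,q}$ is called {\bf nonnegative} if $L_{X,q}$ is stable. It is {\bf critical} if $L_{X,q}$ has exactly one positive supersolution up to a constant factor. That function is then a solution, the {\bf ground state} (see \cite{Pin}).

\begin{corollary}\label{pin}
Let $P$ be a critical second order elliptic operator with smooth real coefficients on $\Sigma$, with ground state $\Phi$. The following are equivalent:
\begin{enumerate}
\item[(i)] Whenever $P+V$ is nonnegative, $(P+V)\Psi\le0$ and $0\not\equiv\Psi_+\le C\Phi$, the operator $P+V$ is critical and $\Psi$ is its ground state.
\item[(ii)] Outside some compact set, $P$ is formally self-adjoint with respect to a smooth positive density.
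\end{enumerate}
\end{corollary}
\begin{proof}
Write $P=-L_{X,q}$ and $X'=X+2\nabla\log\Phi$. By \eqref{doob}, $\Phi^{-1}(P+V)(\Phi f)=-L_{X',-V}f$. So $L_{X'}$ is parabolic, and (i) is the comparison property of $L_{X'}$. On the other hand, $P$ is formally self-adjoint for $e^\phi dv$ on an open set exactly when $X=\nabla\phi$ there. So (ii) says that $X'$ is a gradient outside a compact set, and Theorem A applies.
\end{proof}

\begin{remark}
Pinchover suggested in \cite{Pin} that a nonsymmetric criterion should also involve solutions of the adjoint equations. We have not classified the operators that satisfy such a variant, but it does not hold in general either.

On $\R^2$ take $X=\sin x_2\,\partial_{1}$. Then
$$L_Xf=\partial_1(f_1+f_2\cos x_2)+\partial_2(f_2-f_1\cos x_2),\qquad f_j=\partial_jf.$$
This is a uniformly elliptic operator in divergence form on the plane, so it is parabolic. Both $L_X$ and its adjoint annihilate the constants. The function $w=2+\sin x_2$ is a solution of $L_{X,q}$ and of its adjoint, for $q=\sin x_2/w$. For the diffusion generated by $L_{X+2\nabla\log w}$, however, the ergodic theorem gives
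$$\frac{x_1(t)}t\longrightarrow\frac{\int_0^{2\pi}w^2\sin x_2\,dx_2}{\int_0^{2\pi}w^2\,dx_2}=\frac49 .$$
This diffusion is transient, so $-L_{X,q}$ is not critical.
\end{remark}

\subsection{The problem of Berestycki, Caffarelli and Nirenberg}

For gradient drifts, Theorem A gives a converse to the description of the bounded kernel in \cite{Esp,MPR}. It extends the counterexamples of \cite{Bar,GG} from $\R^n$ to every nonparabolic manifold with density, although our potentials, unlike theirs, need not be bounded.

\begin{corollary}
A noncompact manifold with density $(\Sigma,g,\phi)$ of dimension at least two is $\phi$-parabolic if and only if no stable operator $L_{\nabla\phi,q}$ has a bounded solution that changes sign.
\end{corollary}
\begin{proof}
In the parabolic case, every bounded solution is a multiple of a positive function by Theorem A. Otherwise Theorem A gives a stable operator with two independent bounded solutions. Some nontrivial combination of them vanishes at a given point, and it changes sign by the strong maximum principle.
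\end{proof}

\end{document}
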